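\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Un}{\operatorname{U}}
\newcommand{\Oc}{\mathbb O}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Holomorphic $\SU(3)$-structures and the normal connection]
{Holomorphic $\SU(3)$-structures and the normal connection
in a $\Spin(7)$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of a theorem of Ivanov and
Mart\'in Cabrera: the product of a Cayley plane with a minimal
surface in its orthogonal complement carries a local holomorphic
$\SU(3)$-structure compatible with the induced Hermitian structure
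if and only if the surface is contained in a three-plane, and the
structure is then global and parallel for the Bismut connection.
The proof rests on one identity. On a complex six-dimensional
submanifold of a parallel $\Spin(7)$-manifold, the Chern and Bismut
connections of the canonical bundle are both the normal connection.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A $\Spin(7)$-manifold is an eight-manifold $M^8$ with a four-form
$\Phi$ modelled at each point on the Cayley form of the octonions
$\Oc$. It is called parallel when $\Phi$ is preserved by the
Levi-Civita connection of the associated metric. Gray \cite{Gr}
observed that $\Phi$ induces a $\Un(3)$-structure on every oriented
submanifold $M^6\subset M^8$. This extends the construction of
Calabi \cite{Cal} for hypersurfaces of $\operatorname{Im}\Oc$, where
the structure group reduces further to $\SU(3)$.

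Bryant \cite{Br} studied the submanifolds of $\Oc$ on which the
induced almost complex structure is integrable. Among them are the
products $S\times Q^4$, where $Q^4$ is a Cayley plane and $S$ is a
minimal surface in the orthogonal four-plane. Calabi's complex
examples arise when $S$ is contained in a three-plane. Ivanov and
Mart\'in Cabrera \cite[Theorems 5.3 and 5.4]{IM} proved that these
are the only such products with a compatible local holomorphic
$\SU(3)$-structure, and also the only ones whose Bismut connection
has holonomy in $\SU(3)$. They compute the normal Lie derivatives of
$\Phi$ on the product, using minimality and the Cayley condition, to
reduce the question to the flatness of the normal connection. They
then quote three results: the description of minimal surfaces with
flat normal bundle, Gray's theorem on the Lee form, and the criterion
\cite[Theorem 4.1]{II} for a connection with skew-symmetric torsion
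to preserve an $\SU(3)$-structure. Later, Fei
\cite[Theorem 5.1]{F1}, \cite[Section 2]{F2} gave a short argument
for the existence part, valid for all complex hypersurfaces of
$\operatorname{Im}\Oc$. It does not address the converse.

In this note we keep the reduction to the normal connection, which is
the idea of \cite{IM}, but reach it differently. We differentiate the
complex volume form on three vectors of type $(1,0)$ only. The
K\"ahler form vanishes on such vectors, so the second fundamental
form drops out, and what is left is
\[
\nabla^C\Psi=\nabla^B\Psi=i\,a\otimes\Psi
\]
(Proposition~\ref{key}). Here $\nabla^C$ and $\nabla^B$ are the Chern
and Bismut connections and $a$ is the normal connection form. This
settles holomorphicity and holonomy at once. It makes no use of the
product structure, and it replaces the Lie derivative computation as
well as the appeals to Gray's theorem and to \cite{II}. The surface
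enters only through an elementary lemma, proved in full
(Lemma~\ref{flat}). The theorem of Ivanov and Mart\'in Cabrera
follows in a few lines (Theorem~\ref{main}, Corollary~\ref{calabi}).

\begin{rem}
What we offer is a shorter route, and its ingredients have
precedents. The identification of the normal bundle with the
canonical bundle goes back to Bryant's structure equations
\cite{Br}. See also \cite[Section 6]{Re}, and \cite[Section 3]{Fox}
for the trace relation between the two tautological connections on
$\Spin(7)/\Un(3)$. The identity $\omega\wedge d\omega=0$ is due to
Gray \cite{Gr}. The agreement of $\nabla^C$ and $\nabla^B$ on the
canonical bundle of a balanced manifold is well known \cite{Ga,AI}.
Lemma~\ref{flat} is classical, and its proof is a form of the usual
reduction of codimension. None of these facts is assumed below.
\end{rem}

\section{$\SU(3)$-structures induced by a normal frame}

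We fix notation and list the standard facts that will be used.
Submanifolds may be immersed. Tensors are extended
complex-multilinearly, and vectors are identified with one-forms by
the metric $\langle\cdot,\cdot\rangle$.

\subsection{$\SU(3)$-structures}
Let $M^6$ be an almost Hermitian manifold with K\"ahler form
$\omega(X,Y)=\langle JX,Y\rangle$ and Levi-Civita connection
$\nabla^6$. A \emph{complex volume form} is a $(3,0)$-form which at
each point equals $\zeta^1\wedge\zeta^2\wedge\zeta^3$ for some
$(1,0)$-coframe with $\omega=\frac i2\sum_k\zeta^k\wedge\bar\zeta^k$.
In particular its length is a fixed constant. A compatible
$\SU(3)$-structure is a choice of such a form, and it is
\emph{holomorphic} if the form is closed.

When $J$ is integrable, the Chern and Bismut connections are given by
\begin{equation}\label{conn}
\begin{aligned}
\langle\nabla^C_XY,Z\rangle&=\langle\nabla^6_XY,Z\rangle
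   -\tfrac12\,d\omega(JX,Y,Z),\\
\langle\nabla^B_XY,Z\rangle&=\langle\nabla^6_XY,Z\rangle
   +\tfrac12\,d\omega(JX,JY,JZ)
\end{aligned}
\end{equation}
(see \cite{Ga}, or \cite{AI}, where the K\"ahler form has the
opposite sign). Both preserve the metric and $J$. The
$(0,1)$-part of $\nabla^C$ on the canonical bundle is
$\bar\partial$, and $\nabla^B$ is the unique Hermitian connection
whose torsion is a three-form. An $\SU(3)$-structure preserved by
$\nabla^B$ is called \emph{Calabi--Yau with torsion} (CYT). The
metric is \emph{balanced} if $\omega\wedge d\omega=0$.

\subsection{Submanifolds of a $\Spin(7)$-manifold}
The Cayley form on $\R^8=\mathbb C^4$ is
\[
\Phi=\tfrac12\,\kappa\wedge\kappa
 +\operatorname{Re}(\zeta^0\wedge\zeta^1\wedge\zeta^2\wedge\zeta^3),
\qquad \kappa=\tfrac i2\sum_{k=0}^3\zeta^k\wedge\bar\zeta^k,
\]
where the $\zeta^k$ are the standard coordinate one-forms. Its
stabilizer $\Spin(7)$ acts transitively on orthonormal pairs of
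vectors \cite{HL,Br}.

Let $f\colon M^6\to M^8$ be an oriented submanifold of a
$\Spin(7)$-manifold, and let $N_1,N_2$ be a local oriented
orthonormal normal frame. The induced almost complex structure is
defined by $\langle JX,Y\rangle=\Phi(N_1,N_2,X,Y)$. By transitivity
we may take $\zeta^0=N_1+iN_2$ at any given point. Then
$\zeta^1,\zeta^2,\zeta^3$ is a $(1,0)$-coframe of $M^6$ and
$\kappa=N_1\wedge N_2+\omega$. Setting $N=N_1-iN_2$, we read off
\begin{equation}\label{alg}
f^*\Phi=\tfrac12\,\omega\wedge\omega,\qquad
\Psi:=f^*(N\lrcorner\,\Phi)=\zeta^1\wedge\zeta^2\wedge\zeta^3 .
\end{equation}
Thus each normal frame determines a complex volume form $\Psi$.
Rotating the frame multiplies $N$, and hence $\Psi$, by an arbitrary
function of modulus one. So every local complex volume form comes
from a normal frame.

Changing the sign of $\Phi$ (both signs are allowed in \cite{IM}), or
the orientation of $M^6$, replaces $J$ by $-J$ and the complex volume
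forms by their conjugates. This does not affect
Theorem~\ref{main} or Corollary~\ref{calabi}.

Finally, with $\nabla^8$ the Levi-Civita connection of $M^8$, the
Gauss and Weingarten formulas are
\begin{equation}\label{gw}
\begin{gathered}
\nabla^8_XY=\nabla^6_XY+\alpha(X,Y),\\
\nabla^8_XN_1=-A_1X+a(X)N_2,\qquad
\nabla^8_XN_2=-A_2X-a(X)N_1 .
\end{gathered}
\end{equation}
Here $\alpha$ is the second fundamental form, $A_1,A_2$ are the shape
operators, and the real one-form $a$ is the normal connection form.
The frame is \emph{parallel} if $a=0$. By \eqref{gw}, the normal part
of $\nabla^8_XN$ is $i\,a(X)N$.

\section{Holomorphic volume forms and parallel normal frames}

We first compute the derivative of $\Psi$.

\begin{pro}\label{key}
Let $M^6$ be an oriented submanifold of a parallel
$\Spin(7)$-manifold, and suppose that $J$ is integrable. Then $M^6$
is balanced, and the complex volume form of any local oriented
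orthonormal normal frame satisfies
\begin{equation}\label{id}
\nabla^C\Psi=\nabla^B\Psi=i\,a\otimes\Psi .
\end{equation}
In particular, the conditions $d\Psi=0$, $\nabla^B\Psi=0$ and $a=0$
are equivalent.
\end{pro}

\begin{proof}
Let $Z_1,Z_2,Z_3$ be local $(1,0)$-vector fields with
$\langle Z_j,\bar Z_k\rangle=\delta_{jk}$. Both connections preserve
the type of $\Psi$, so it is enough to check \eqref{id} on this
triple.

Differentiate $\Psi(Z_1,Z_2,Z_3)=\Phi(N,Z_1,Z_2,Z_3)$. Since
$\nabla^8\Phi=0$, the Gauss formula gives
\[
(\nabla^6_X\Psi)(Z_1,Z_2,Z_3)=\Phi(\nabla^8_XN,Z_1,Z_2,Z_3)
 +\sum_{\text{cyclic}}\Phi\bigl(N,\alpha(X,Z_1),Z_2,Z_3\bigr).
\]
Each term of the sum is a multiple of some
$\Phi(N_1,N_2,Z_j,Z_k)=\omega(Z_j,Z_k)=0$. The tangential part of
$\nabla^8_XN$ contributes nothing for the same reason, because
$f^*\Phi=\frac12\omega\wedge\omega$. Hence
\[
(\nabla^6_X\Psi)(Z_1,Z_2,Z_3)=i\,a(X)\,\Psi(Z_1,Z_2,Z_3).
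\]

By \eqref{conn}, replacing $\nabla^6$ by $\nabla^C$ or $\nabla^B$
adds to the left-hand side the trace term
\[
\pm\tfrac12\,\tau(JX)\,\Psi(Z_1,Z_2,Z_3),\qquad\text{where }
\tau(Y)=\sum_{k=1}^3 d\omega(Y,Z_k,\bar Z_k).
\]
Now $\omega\wedge d\omega=f^*d\Phi=0$, so $M^6$ is balanced.
Evaluating this five-form on $Z_1,Z_2,\bar Z_2,Z_3,\bar Z_3$ gives
$\tau(Z_1)=0$. Permuting the indices and conjugating, we get
$\tau=0$. This proves \eqref{id}.

It follows that $d\Psi=\bar\partial\Psi=i\,a^{0,1}\wedge\Psi$. As $a$
is real, this vanishes exactly when $a=0$.
\end{proof}

\subsection{The examples of Calabi and Bryant}
It remains to decide when a minimal surface has a parallel normal
frame. We use the notation of \eqref{gw} for surfaces in $\R^4$ as
well.

\begin{lem}\label{flat}
If a connected minimal surface $S\subset\R^4$ has a parallel
orthonormal normal frame over a non-empty open set, then $S$ is
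contained in an affine three-plane.
\end{lem}

\begin{proof}
Let $N_1,N_2$ be such a frame over a connected open set $U$, so that
$dN_j=-A_j$. Taking the exterior derivative of
$\langle dN_1,N_2\rangle=0$ gives
$\langle A_1X,A_2Y\rangle=\langle A_1Y,A_2X\rangle$. Thus the
trace-free symmetric operators $A_1$ and $A_2$ commute.

If $A_1\equiv0$, then $v=N_1$ is constant. Otherwise shrink $U$,
keeping it connected, so that $A_1$ is nowhere zero. At each point
$A_1$ has eigenvalues $\pm\lambda\neq0$, and $A_2$ is diagonal and
trace-free in the same basis. Therefore $dN_2=t\,dN_1$ for a smooth
function $t$. Differentiating gives $dt\wedge dN_1=0$, and so $dt=0$
because $dN_1$ has rank two. Then $v=N_2-tN_1$ is constant.

In both cases a fixed vector $v\ne0$ is normal to $U$. The height
function $x\mapsto\langle x,v\rangle$ is constant on $U$, and it is
harmonic on $S$ by minimality. Being real analytic in isothermal
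coordinates, it is constant on $S$.
\end{proof}

Write $\Oc=\R^4\oplus Q^4$ as an orthogonal sum of Cayley planes.

\begin{thm}[Ivanov and Mart\'in Cabrera]\label{main}
Let $S\subset\R^4$ be a connected oriented minimal surface such that
$M^6=S\times Q^4$ is complex for the $\Un(3)$-structure induced from
$\Oc$. The following are equivalent:
\begin{itemize}
\item[a)] some non-empty open subset of $M^6$ carries a compatible
holomorphic $\SU(3)$-structure;
\item[b)] $S$ is contained in an affine three-plane;
\item[c)] the Bismut connection of $M^6$ has holonomy in $\SU(3)$.
\end{itemize}
In this case $M^6$ has a global holomorphic complex volume form
$\Psi$, and $\nabla^B\Psi=0$. Every holomorphic complex volume form
on a connected open subset is a constant multiple of $\Psi$.
\end{thm}

\begin{proof}
The normal space of $M^6$ at $(p,q)$ is the normal space of $S$ in
$\R^4$ at $p$.

Assume a). The holomorphic volume form comes from a normal frame,
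which is parallel by Proposition~\ref{key}. Restrict this frame to a
slice $S\times\{q\}$ meeting its domain. Lemma~\ref{flat} gives b).

Assume b). Let $N_1\in\R^4$ be a constant unit normal of the
three-plane. It is completed by a unique $N_2$ to an oriented
orthonormal normal frame on all of $M^6$, and
$a=\langle dN_1,N_2\rangle=0$. By Proposition~\ref{key}, the
corresponding global form $\Psi$ is closed and $\nabla^B$-parallel.
This gives c).

Assume c). Then there is a $\nabla^B$-parallel complex volume form.
It is closed by Proposition~\ref{key}, so a) holds.

Finally, two holomorphic complex volume forms on a connected open set
are parallel sections of the same line bundle. Their ratio is
therefore constant.
\end{proof}

The statement in \cite{IM} also assumes that $M^6$ is not K\"ahler,
which we have not needed. By \cite{Br}, the integrability of $J$
already follows from the minimality of $S$.

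\begin{co}\label{calabi}
On Calabi's complex examples
$S\times Q^4\subset\operatorname{Im}\Oc$, his $\SU(3)$-structure is
holomorphic, balanced and CYT. The same holds for the compact
manifolds of \cite[Theorem 7]{Cal}. In particular, their canonical
bundles are holomorphically trivial.
\end{co}

\begin{proof}
Calabi's structure is the one defined by the normal frame with
$N_1=1\in\Oc$. For this frame $a=0$, so Proposition~\ref{key}
applies. The compact manifolds are covered by immersed examples of
this kind, with deck transformations acting on
$\operatorname{Im}\Oc$ by translations. Translations preserve the
metric, $\Phi$ and the normal frame. Hence $J$ and $\Psi$ descend to
the quotient, together with the local equations
$\omega\wedge d\omega=0$, $d\Psi=0$ and $\nabla^B\Psi=0$.
\end{proof}

\end{document}
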